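# A short, dimension-free proof of the Cheeger inequality for the graph connection Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Singer and Spielman bounded the $O(d)$ frustration constant of a graph by $1026\,d^3s/\gamma$. Here $s$ is the sum of the $d$ smallest eigenvalues of the normalized connection Laplacian and $\gamma$ is the spectral gap of the graph. We give a self-contained proof based on two matrix identities. It replaces $1026\,d^3$ by $6/d$, and it gives the optimal leading constant for spectral rounding.

## 1. The theorem

Let $G$ be a connected graph on $n\ge2$ vertices, with symmetric weights $w_{ij}\ge0$, degrees $d_i=\sum_jw_{ij}$ and volume $\operatorname{vol}=\sum_id_i$. Each edge carries a matrix $\rho_{ij}\in O(d)$, with $\rho_{ji}=\rho_{ij}^T$.

Let $W_1$ be the $nd\times nd$ matrix with blocks $w_{ij}\rho_{ij}$, and let $D_1$ be block diagonal with blocks $d_iI$. The normalized connection Laplacian is
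$$\mathcal L_1=I-D_1^{-1/2}W_1D_1^{-1/2},$$
with eigenvalues $0\le\lambda_1\le\dots\le\lambda_{nd}$. Let $\mathcal L_0$ be the ordinary normalized Laplacian of $G$, and put
$$s=\lambda_1+\dots+\lambda_d,\qquad \gamma=\lambda_2(\mathcal L_0)\in(0,2].$$

Throughout, $\|\cdot\|$ is the Frobenius norm. The *frustration* of a potential $g:V\to O(d)$ and the *frustration constant* of $G$ are
$$\nu(g)=\frac1{2d\operatorname{vol}}\sum_{i,j}w_{ij}\|g_i-\rho_{ij}g_j\|^2,\qquad \nu_G=\min_g\nu(g).$$

*Spectral rounding* produces a potential as follows. Let the columns of $Z\in\mathbb R^{nd\times d}$ be orthonormal eigenvectors of $\mathcal L_1$ for $\lambda_1,\dots,\lambda_d$. Split $X=\sqrt{\operatorname{vol}}\,D_1^{-1/2}Z$ into $d\times d$ blocks $X_i$. Take polar decompositions
$$X_i=g_iP_i,\qquad g_i\in O(d),\quad P_i\succeq0,$$
and output $g$. If $X_i$ is singular, any of its polar decompositions may be used.

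**Theorem 1.** *The output $g$ of spectral rounding satisfies*
$$\frac sd\ \le\ \nu_G\ \le\ \nu(g)\ \le\ \Big(1+\frac4\gamma\Big)\frac sd\ \le\ \frac6d\cdot\frac s\gamma .$$

For a disconnected graph, $\gamma=0$ and only the lower bound has content. Its proof below does not use connectivity.

### Previous work

The main theorem of Bandeira, Singer and Spielman [2, Theorem 2.6] is
$$\frac sd\le\nu_G\le1026\,d^3\,\frac s\gamma .$$
Their proof defines a set of "ill-balanced" vertices for each eigenvector and for each pair of eigenvectors, and bounds the volumes of these sets. Outside them, it bounds the least singular value of $X_i$ by Gershgorin's theorem and then applies Li's perturbation theorem for the orthogonal polar factor [6]. This takes five lemmas (3.3, 3.5 and 3.9–3.11 of [2]) in addition to Li's theorem.

I know of no simpler earlier proof, and of no better earlier bound for general $d$. The recent extension to anisotropic connection Laplacians by Guadagnuolo, Borgi, Thanou and Liò [4] follows the method of [2], and leaves open finding other techniques that could improve the bounds in that setting.

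### What is new

The proof below never compares the orthogonal factors $g_i$ across an edge. It rests on the following observation:

> The squared distance from $g$ to the bottom eigenspace is exactly the variance of the positive factors $P_i$.

The positive factor is a Lipschitz function of the matrix, even at singular matrices, so the spectral gap bounds this variance directly. The proof therefore needs no exceptional sets, thresholds, case distinctions or perturbation theorem. The resulting bound is smaller than that of [2] by a factor of at least $171\,d^4$, and its coefficient $4$ is optimal (Section 3.2).

Two ingredients are borrowed. The idea of applying the spectral gap to the pointwise length of an eigenvector is from [2, Lemma 3.3]; we apply it to the matrix absolute value. The Lipschitz bound is the inequality of Araki and Yamagami [1], which we prove in full.

## 2. The proof

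**Notation.** Let $\mathbb E_i$ denote the average over vertices with weights $d_i/\operatorname{vol}$. Let $\mathbb E_{ij}$ denote the average over ordered pairs with weights $w_{ij}/\operatorname{vol}$. We identify a function $F:V\to\mathbb R^{d\times d}$ with an $nd\times d$ matrix.

The operator $\Delta=D_1^{-1/2}\mathcal L_1D_1^{1/2}$ is self-adjoint for the inner product $\langle F,H\rangle=\mathbb E_i\operatorname{tr}(F_i^TH_i)$. Its quadratic form is
$$\mathcal E(F):=\langle F,\Delta F\rangle=\tfrac12\,\mathbb E_{ij}\|F_i-\rho_{ij}F_j\|^2\ \le\ 2\,\mathbb E_i\|F_i\|^2. \tag{1}$$
In particular, $\mathcal E(g)=d\,\nu(g)$. With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, the definition of $X$ gives
$$\mathbb E_iP_i^2=\mathbb E_iX_i^TX_i=I,\qquad \Delta X=X\Lambda,\qquad \mathcal E(X)=s.$$

**Lemma 2** (Araki–Yamagami). *If $P,Q\succeq0$ and $U\in O(d)$, then $\|P-Q\|^2\le2\|P-UQ\|^2$.*

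*Proof.* We have the identity
$$2\|P-UQ\|^2=\|P-Q\|^2+\|P-UQU^T\|^2+2\|P^{1/2}(I-U)Q^{1/2}\|^2.$$
Indeed, put $N=\|P\|^2+\|Q\|^2$, $a=\operatorname{tr}(PQ)$, $b=\operatorname{tr}(PUQ)=\operatorname{tr}(PQU^T)$ and $c=\operatorname{tr}(PUQU^T)$. After expanding the four squares, the identity reads
$$2(N-2b)=(N-2a)+(N-2c)+2(a-2b+c).\qquad\square$$

(The identity is Kittaneh's refinement [5] of the lemma, with the remainder written out.)

**Proof of Theorem 1.** Put
$$M=\mathbb E_iP_i,\qquad R=g-XM.$$

*Step 1: the positive factors have small variance.* Lemma 2 with $U=g_i^T\rho_{ij}g_j$ gives $\|P_i-P_j\|^2\le2\|X_i-\rho_{ij}X_j\|^2$. Apply the variational characterization of $\gamma$ to each matrix entry of $i\mapsto P_i$ and sum. This gives
$$\mathbb E_i\|P_i-M\|^2\le\frac1{2\gamma}\,\mathbb E_{ij}\|P_i-P_j\|^2\le\frac2\gamma\,\mathcal E(X). \tag{2}$$

*Step 2: this variance is the squared norm of $R$.* Since $X_i^Tg_i=P_i$, we have $\mathbb E_iX_i^TR_i=M-M=0$. Also
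$$\mathbb E_iR_i^TR_i=I-2M^2+M^2=I-M^2=\mathbb E_i(P_i-M)^2. \tag{3}$$
The left side is positive semidefinite, so $M^2\preceq I$. Taking traces in (3) and using (2) gives $\mathbb E_i\|R_i\|^2\le2s/\gamma$.

*Step 3: Pythagoras.* Expand the quadratic form $\mathcal E$ at $g=XM+R$. The cross term $\langle\Delta XM,R\rangle=\operatorname{tr}(M\Lambda\,\mathbb E_iX_i^TR_i)$ vanishes. By (1) and Step 2,
$$d\,\nu(g)=\operatorname{tr}(\Lambda M^2)+\mathcal E(R)\ \le\ s+2\,\mathbb E_i\|R_i\|^2\ \le\ s+\frac{4s}\gamma .$$
Since $\gamma\le2$, this proves both upper bounds.

*The lower bound* is Ky Fan's minimum principle [3]. For any potential $h$, the matrix $Y=\operatorname{vol}^{-1/2}D_1^{1/2}h$ has $d$ orthonormal columns. If $(z_k)$ is an orthonormal eigenbasis of $\mathcal L_1$, the numbers $t_k=\|Y^Tz_k\|^2$ lie in $[0,1]$ and sum to $d$. Hence
$$d\,\nu(h)=\operatorname{tr}(Y^T\mathcal L_1Y)=\sum_k\lambda_kt_k\ge s.\qquad\blacksquare$$

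## 3. Complements

The proof of the main theorem is complete. This section recovers the remaining details of the algorithmic guarantee in [2] and shows that our constant is sharp.

### 3.1 Arbitrary frames and singular blocks

The rounding lemma in [2] does not require the columns of $X$ to be eigenvectors. Also, the algorithm there outputs $I$ at a singular block, and $I$ need not be a polar factor of that block. Steps 1 and 2 cover both variations.

**Proposition 3.** *Let $X:V\to\mathbb R^{d\times d}$ be any function with $\mathbb E_iX_i^TX_i=I$, and let $X_i=g_iP_i$ be polar decompositions. Let $\hat g$ be any potential that agrees with $g$ wherever $X_i$ is nonsingular. Then*
$$\nu(g)\le\frac{18}{d}\cdot\frac{\mathcal E(X)}\gamma,\qquad \nu(\hat g)\le\Big(\frac{18}d+16\Big)\frac{\mathcal E(X)}\gamma .$$
*In particular, Algorithm 2.5 of [2], exactly as stated there, outputs a potential of frustration at most $34\,s/\gamma$.*

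*Proof.* Equations (2) and (3) used only the normalization of $X$. As $0\preceq M\preceq I$, they give
$$\mathbb E_i\|g_i-X_i\|^2=\mathbb E_i\|I-P_i\|^2=2\operatorname{tr}(I-M)\le2\operatorname{tr}(I-M^2)\le\frac4\gamma\,\mathcal E(X). \tag{4}$$
By the triangle inequality for the seminorm $\sqrt{\mathcal E}$, together with (1) and $\gamma\le2$,
$$\mathcal E(g)\le\big(1+\sqrt{8/\gamma}\big)^2\,\mathcal E(X)\le\frac{18}\gamma\,\mathcal E(X).$$

If $X_i$ is singular, then $\|I-P_i\|\ge1$. By (4), a random edge therefore has a singular endpoint with probability at most $8\mathcal E(X)/\gamma$. The frustration is an $\mathbb E_{ij}$-average of numbers in $[0,2]$, so $\nu(\hat g)\le\nu(g)+16\,\mathcal E(X)/\gamma$. $\square$

### 3.2 The coefficient 4 is optimal

**Proposition 4.** *There are unweighted simple graphs with $O(2)$ connections and $\gamma\to0$ for which*
$$\nu(g)\ge(4-o(1))\frac{s}{d\gamma}\qquad\text{and}\qquad\nu_G\ge(2-o(1))\frac s{d\gamma}.$$
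*Here $g_i=\Phi(X_i)$, where $X$ is as in Section 1 and $\Phi:\mathbb R^{2\times2}\to O(2)$ is any map, such as a rule for choosing a polar factor.*

Thus the coefficient $4$ in Theorem 1 is optimal for spectral rounding, and is within a factor $2$ of optimal for $\nu_G$.

*Proof.* For $m\ge3$, take the Cartesian product of the cycle $C_m$ and the clique $K_m$. It is $(m+1)$-regular. On clique edges put $\rho=\operatorname{diag}(1,-1)$. On all copies of one fixed edge of $C_m$ put $\rho=-I$. On the other cycle edges put $\rho=I$.

Laplacian eigenvalues add in a Cartesian product. With $k\in\mathbb Z/m\mathbb Z$, they are as follows.

| Operator | Eigenvalues | Clique contribution $\beta$ |
|---|---|---|
| $(m+1)\mathcal L_0$ | $2-2\cos\frac{2k\pi}m+\beta$ | $0$ or $m$ |
| $(m+1)\mathcal L_1$, first coordinate | $2-2\cos\frac{(2k+1)\pi}m+\beta$ | $0$ or $m$ |
| $(m+1)\mathcal L_1$, second coordinate | $2-2\cos\frac{(2k+1)\pi}m+\beta$ | $m-2$ or $2m-2$ |

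The value $\beta=0$ corresponds to functions that are constant on each clique. The two smallest eigenvalues of $\mathcal L_1$ have $\beta=0$ and $k\in\{0,-1\}$, and all others are strictly larger. Therefore $\gamma\to0$ and
$$\frac s{d\gamma}=\frac{1-\cos(\pi/m)}{1-\cos(2\pi/m)}\longrightarrow\frac14 .$$

The function $X$ is constant on each clique, and hence so is $g$. Every clique edge then has $\frac1{2d}\|g_i-\rho_{ij}g_j\|^2=1$, so $\nu(g)\ge\frac{m-1}{m+1}\to1$.

For an arbitrary potential $h$, the second row of each $h_i$ is a unit vector. The last line of the table gives $\mathcal E(h)\ge\frac{m-2}{m+1}$, so $\nu_G\ge\frac{m-2}{2(m+1)}\to\frac12$. $\square$
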